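\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\duality}[2]{\langle #1,#2\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Wr}{\operatorname{Wr}}
\title[Recurrences of arbitrary length]{Polynomial eigenfunctions and recurrences of arbitrary length}
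\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
This paper removes the length hypothesis from the classification of
polynomial eigenfunctions with a recurrence. In the basis of
eigenpolynomials of a differential operator of order $r$, multiplication
by the variable is either banded or dense: if it is not banded, all but
finitely many rows and columns have a proportion at least $r^{-3}$ of
nonzero entries. In particular, the recurrence has fixed length as soon
as its lowest index tends to infinity, however slowly. No constant lower
bound on that index suffices. The banded cases of recurrence order
$m\ge3$, which Castillo described by two operator equations, are listed
explicitly and without repetition. They are Casorati determinants
attached to finite-dimensional spaces of logarithmic polynomials.
For every $m\ge3$, the list contains a family of minimum differential
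order $2m$ that is irreducible under triangular Darboux reversals.
The order conjecture of Horozov, Shapiro and Tater is therefore false
for these transformations.
\end{abstract}
\maketitle
\tableofcontents

\section{The recurrence problem without a length bound}

Any basis of polynomials satisfies some recurrence for multiplication
by the variable. Horozov, Shapiro and Tater \cite[Problem~2]{hst} asked
for the bases of eigenpolynomials whose recurrence has fixed length.
Castillo and Shapiro \cite{cs} found those with at most three terms.
Castillo \cite{c} proved that the others are Darboux transforms of
Horozov's families. Here the same families are obtained without
assuming a bound on the length, the conditions on the Darboux factors
are solved, and the form of the order conjecture left open in \cite{c}
is decided.

\subsection{The problem and the conjecture}

Put $\partial=d/dx$, $\op E=x\partial$ and $\mathcal D=\C(x)[\partial]$.
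An operator $\op L=\sum_{i=0}^ra_i(x)\partial^i$, $a_r\ne0$, is exactly
solvable if each $a_i$ is a polynomial of degree at most $i$ and
$$
 \lambda(z)=\sum_{i=0}^r[x^i]a_i(x)\,z(z-1)\cdots(z-i+1)
$$
has degree $d\ge1$. A nonscalar polynomial differential operator has
eigenpolynomials of all large degrees only in this case
\cite[Lemma~2.1]{c}. Fix $n_0$ such that $\lambda(n)\ne\lambda(j)$
whenever $n\ge n_0$ and $0\le j<n$. For $n\ge n_0$, let $P_n(x)$ be the
monic eigenpolynomial of degree $n$; its eigenvalue is $\lambda(n)$.
For $n<n_0$, take any monic $P_n(x)$ of degree $n$. Write
\begin{equation}\label{eq:rec}
 xP_n(x)=\sum_{j\ge0}b_{n,j}P_j(x),
\end{equation}
so that $b_{n,n+1}=1$ and $b_{n,j}=0$ for $j>n+1$. Set
$$
 \Row(n)=\{j:b_{n,j}\ne0\},\quad \Col(j)=\{n:b_{n,j}\ne0\},\quad
 \ell(n)=\min\Row(n).
$$

The recurrence has fixed length if $n-\ell(n)$ is bounded. The family
$P=(P_n)$ is then called a solution, and its recurrence order is the
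least $m\ge1$ with $\ell(n)\ge n-m+1$ for all large $n$. Two families
that agree in all large degrees are identified. The minimum
differential order of a family is the least order of an exactly
solvable operator having it as eigenfamily.

Let $(\op Tv)_n=v_{n+1}$. Difference operators are finite sums
$\sum_ir_i(n)\op T^i$ with rational coefficients, and they are applied
at large indices. A solution satisfies $xP=\op JP$ for such an operator
$\op J$. Suppose that
$$
 \op J-\zeta=\op U\op V,\quad\zeta\in\C,
$$
where $\op U,\op V$ are difference operators, and $\op V$ has only
nonpositive shifts and a nonzero diagonal. The passage from $P$ to
$\op VP$, followed by monic normalization, is a reversal. Before
normalization, the new recurrence operator is $\op V\op U+\zeta$.
The reversal is triangular if $\op U$ has only nonnegative shifts.
These are the transformations described in \cite[Remark~1.6]{hst} and
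the text following it.

A solution is irreducible for a class of steps if no finite chain of
such steps leads to it from a solution of smaller minimum differential
order. Conjecture~1.9 of \cite{hst} predicts that the minimum
differential order of an irreducible solution is its recurrence order.
Castillo proves this for a larger class of steps, which includes
factorizations of polynomials in $\op J$ \cite[Theorem~1.2]{c}.
He leaves the case of triangular reversals open \cite[Section~1.1]{c}.

\subsection{Main results}

The lower density of $X\subset\Z_{\ge0}$ is
$\liminf_N\#(X\cap[0,N])/N$.

\begin{theorem}\label{thm:dense}
Let $\op L$ be exactly solvable of order $r$. If \eqref{eq:rec} does
not have fixed length, then both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\#\Row(n)\ge n/r^3$ for every sufficiently large $n$.
\item $\Col(j)$ has lower density at least $1/r^3$ for every
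sufficiently large $j$.
\end{enumerate}
\end{theorem}

The solutions are described in a second variable $t$. Put
$\theta=t\,d/dt$, and let $\cL$ be the span of the functions
$t^\rho(\log t)^i$, $\rho\in\C$, $i\in\Z_{\ge0}$. Monodromy on $\cL$
means continuation around $t=0$. For a nonzero polynomial $h$, let
$\nu_h(\rho)$ be the number of its roots in
$\{\rho,\rho-1,\rho-2,\ldots\}$, with multiplicity, and put
$$
 \cL_h=\operatorname{span}\{t^\rho(\log t)^i:\rho\in\C,\ 0\le i<\nu_h(\rho)\}.
$$
A datum of order $m$ is a triple $(q,h,\cC)$ with these properties:
\begin{enumerate}[label=(\alph*)]
\item $q(z)=\sum_{j=1}^kq_jz^j$ has degree $k\ge1$, the polynomial $h$
is monic, and $k(1+\deg h)=m$.
\item $\cC$ is a finite-dimensional subspace of $\cL_h$, stable under
monodromy and under $\op Z=(d/dt)\,h(\theta)$.
\end{enumerate}
The datum is reduced if $\cC$ contains no power $t^\rho$ with
$h(\rho)=0$. On $\cL_h$, the operator $\op Z$ is locally nilpotent and
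commutes with the locally finite monodromy. Hence every finite subset
of $\cL_h$ generates a space as in (b), and no equations have to be
solved to produce all data.

Put $Q(t)=\sum_jq_jt^j/j$ and
$\Gamma_h(i)=i!\prod_{h(\rho)=0}\Gamma(i-\rho+1)$, with roots repeated
according to multiplicity. Horozov's polynomials are given by
\begin{equation}\label{eq:gen}
 \sum_{n\ge0}\psi_n(x)t^n=e^{Q(t)}\Phi_h(xt),\quad
 \Phi_h(z)=\sum_{i\ge0}\frac{z^i}{\Gamma_h(i)}.
\end{equation}
Let $\alpha_1,\ldots,\alpha_k$ be the directions in which $q_kt^k>0$,
and fix a branch of $\log t$ on each of the disjoint sectors
$V_p=\{|t|\ge1,\ |\arg t-\alpha_p|\le3\pi/(4k)\}$.
With $s=k\dim\cC$, let $\gamma_1,\ldots,\gamma_s$ be the sequences
$$
 n\longmapsto\int_{\partial V_p}e^{Q(t)}f(t)\,t^{-n-1}\,dt,
$$
where $1\le p\le k$ and $f$ runs through a basis of $\cC$. Consider
\begin{equation}\label{eq:det}
 \begin{vmatrix}
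 \psi_n(x)&\psi_{n-1}(x)&\cdots&\psi_{n-s}(x)\\
 \gamma_1(n)&\gamma_1(n-1)&\cdots&\gamma_1(n-s)\\
 \vdots&\vdots&&\vdots\\
 \gamma_s(n)&\gamma_s(n-1)&\cdots&\gamma_s(n-s)
 \end{vmatrix}.
\end{equation}

\begin{theorem}\label{thm:list}
Let $m\ge3$.
\begin{enumerate}[label=(\roman*)]
\item For every datum of order $m$, the determinant \eqref{eq:det} has
degree $n$ for all large $n$. Its monic normalization $P[q,h,\cC]$ is
a solution of recurrence order $m$.
\item After a translation of $x$, every solution of recurrence order
$m$ is one of these families.
\item Each family $P[q,h,\cC]$ comes from exactly one reduced datum.
\item The family $P[q,h,\cC]$ is obtained from $P[q,h,0]$ by $\dim\cC$
reversals with $\zeta=0$. Each right factor has extreme shifts $0$ and
$-k$, and each intermediate family is a solution.
\end{enumerate}
\end{theorem}

The two theorems give the following form of \cite[Theorem~1.1]{c},
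with a weaker hypothesis and an explicit conclusion.

\begin{corollary}\label{cor:main}
For an exactly solvable operator of order $r$, the following are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ell(n)\to\infty$.
\item Infinitely many sets $\Col(j)$ have lower density below $1/r^3$.
\item $\#\Row(n)<n/r^3$ for infinitely many $n$.
\item The recurrence has fixed length.
\item The eigenfamily is a solution of recurrence order at most two,
or a translate of $P[q,h,\cC]$ for a reduced datum of order at least
three.
\end{enumerate}
\end{corollary}

By \cite[Theorem~4.1]{cs}, a solution of recurrence order at most two
is, after an affine change, the monomial basis, a Hermite, Laguerre,
Jacobi or Bessel family, or a rational Darboux transform of a Laguerre
or Jacobi family.

Condition (i) is the weakest possible eventual lower bound on $\ell(n)$.
For every $N$, there is an operator of order three with $\ell(n)=N$ for
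all large $n$ (Proposition~\ref{prop:sharp}). The constant $1/r^3$ is
not claimed to be optimal; for $r\ge3$, the best constant is at most
$1/r$.

The family $P[q,h,0]$ has an eigenoperator of order $m$, and every
eigenoperator of $P[q,h,\cC]$ has order divisible by $m$
(Theorem~\ref{thm:castillo}). Thus Theorem~\ref{thm:list}(iv) proves
the order conjecture in recurrence orders $m\ge3$ for the class of all
reversals. For triangular reversals, the conjecture fails in each of
these orders.

\begin{theorem}\label{thm:counter}
Let $m\ge3$, and let $\alpha>1$ be real with $2\alpha\notin\Z$. Put
$$
 \op H=\partial(\op E+\alpha)(\op E+\alpha+1)^{m-3},\quad
 \op K=\op E+\op H(\op E+\alpha+1),
$$
$$
 \op L=\tfrac12\op K(\op K+4\alpha+1)-\op H(\op K+2\alpha+1).
$$
For every $n\ge0$, the polynomial
$$
 \Pi_n^\alpha(x)=\sum_{i=0}^n
 \frac{(n+2\alpha+1)(i+\alpha)+\alpha}
 {(n-i)!\,i!\,\Gamma(i+\alpha+1)\Gamma(i+\alpha+2)^{m-2}}\,x^i
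$$
is an eigenpolynomial of $\op L$ with eigenvalue $n(n+4\alpha+1)/2$.
These polynomials satisfy a recurrence of order $m$ in every degree.
Their minimum differential order is $2m$, and their family is
irreducible for triangular reversals.
\end{theorem}

\subsection{Earlier results}

The closest work is \cite{c}. Theorem~\ref{thm:list} starts from the
criterion of \cite[Theorem~1.4]{c}, recalled as
Theorem~\ref{thm:castillo}, and solves its two equations.
Theorem~\ref{thm:counter} uses the order formula in the same result.
Theorem~\ref{thm:dense} does not depend on any classification.

Anguas, Barrios Rolan\'ia, Shapiro and Tater \cite{abst} treated the
operators $x^j\partial^j+x^a\partial^r$. For $j\ge2$, they excluded a
fixed length by showing that one particular dual expansion is infinite.
Castillo extended their classification to an arbitrary single lowering
term \cite[Theorem~7.3]{c}. Both arguments use product formulas for the
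eigenpolynomials, which are not available for a general operator.

The proof of Theorem~\ref{thm:dense} moves a row or a column of
\eqref{eq:rec} to the other formal solutions of the differential
equation. Lemma~\ref{lem:fuchs} is a version, uniform in the eigenvalue,
of the Fuchs relation for generalized exponents; see Bertrand and
Beukers \cite{bb} and van Hoeij \cite{vh}.
Lemma~\ref{lem:cramer} follows the method of Shidlovskii's zero lemma
\cite[Chapter~3]{sh}. The curves in Lemma~\ref{lem:relation} come from
\cite[proof of Theorem~2.5]{c}, and the resulting identity is a variant
of the commutator condition of Duistermaat and Gr\"unbaum \cite{dg}.

The sources \eqref{eq:gen} are due to Horozov \cite{ho1,ho2}.
Spaces of logarithmic polynomials were used as kernels of Darboux
factors of Bessel operators by Bakalov, Horozov and Yakimov \cite{bhy}.
The corresponding construction for the Laguerre recurrence is that of
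Gr\"unbaum, Haine and Horozov \cite{ghh}. The operator $\op L$ in
Theorem~\ref{thm:counter} is built by Dur\'an's method of
$\mathcal D$-operators \cite{du}.

\section{Local exponents and right factors}

In this section and the next, $\op M$ denotes either $\op L$ or its
formal adjoint $\op L^*=\sum_i(-\partial)^ia_i(x)$. In both cases, the
coefficient of $\partial^i$ has degree at most $i$, and the principal
coefficient is $\pm a_r$. Let $\Sigma$ consist of $\infty$ and the
zeros of $a_r$.

At $a\in\Sigma$, use the local parameter $t=x-a$ or $t=1/x$, and put
$\theta=t\,d/dt$. Then $\mathcal D\subset\mathbb K[\theta]$, where
$\mathbb K=\bigcup_{p\ge1}\C((t^{1/p}))$. Expanded in powers of $t$, a
nonzero $\op D\in\mathbb K[\theta]$ has a lowest term
$t^{v(\op D)}\chi_{\op D}(\theta)$, and
\begin{equation}\label{eq:mult}
 v(\op D\op D')=v(\op D)+v(\op D'),\quad
 \chi_{\op D\op D'}(z)=\chi_{\op D}(z+v(\op D'))\chi_{\op D'}(z).
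\end{equation}
A polar part is a finite linear combination $\varphi$, possibly zero,
of negative rational powers of $t$. Write $\op D\mapsto\op D^\varphi$
for the automorphism that fixes $\mathbb K$ and sends $\theta$ to
$\theta+\varphi$. An exponent of $\op D$ at $a$ is a pair
$(\varphi,\rho)$ with $\chi_{\op D^\varphi}(\rho)=0$, counted with the
multiplicity of the root. By \eqref{eq:mult}, every exponent of a right
factor is an exponent of the product.

A series of order $\rho$ is a formal sum
$y=\sum_vt^{\rho+v}y_v(\log t)$, where $v$ runs through
$p^{-1}\Z_{\ge0}$ for some $p$, the $y_v$ are polynomials, and
$y_0\ne0$. Comparison of the highest power of $\log t$ in $y_0$ gives
\begin{equation}\label{eq:order}
 \chi_{\op D}(\rho)\ne0\quad\Longrightarrow\quad
 \op Dy\text{ is nonzero, of order }\rho+v(\op D).
\end{equation}
If $\chi_{\op D}(\rho)=0$, then $\op Dy=0$ has a solution of order
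$\rho$ with $y_0=1$. Indeed, each later $y_v$ is found from an
inhomogeneous equation with constant coefficients, and every nonzero
operator with constant coefficients is surjective on polynomials.

Let $\xi\in\C$, and let $\op W\in\mathcal D$ be a monic right factor of
$\op M-\xi$. Its solutions are holomorphic outside $\Sigma$. Denote by
$\omega(\op W)$ the number of zeros of their Wronskian outside $\Sigma$,
with multiplicity. Set $\omega(1)=0$.

\begin{lemma}\label{lem:fuchs}
There is a constant $C$, depending only on $\op L$, with the following
property. A monic right factor $\op W$ of $\op M-\xi$ of order $l$ has
exactly $l$ exponents $(\varphi_{a,i},\rho_{a,i})$ at each $a\in\Sigma$,
its coefficients have poles of order at most $C$ there, and
$$
 \Bigl|\,\omega(\op W)+\sum_{a\in\Sigma}\sum_{i=1}^l\rho_{a,i}\Bigr|\le C.
$$
\end{lemma}

\begin{proof}
Fix $a\in\Sigma$. Up to a left factor in $\mathbb K$, the operator
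$\op M-\xi$ is $\theta^r+m_1\theta^{r-1}+\cdots+m_r$. Only $m_r$
involves $\xi$, and it is affine in $\xi$. Hence all $v(m_i)\ge-C_0$,
with $C_0\ge0$ independent of $\xi$. If $v(\varphi)<-C_0$, the lowest
term after the substitution $\theta\mapsto\theta+\varphi$ comes from
$\varphi^r$ alone. Such a $\varphi$ occurs in no exponent of
$\op M-\xi$.

Every nonzero operator over $\mathbb K$ is a product of first-order
factors and an element of $\mathbb K$ \cite[Chapter~3]{ps}. Write
$\op W=c(\theta-f_1)\cdots(\theta-f_l)$, with $c,f_i\in\mathbb K$.
Let $\varphi_i$ and $c_i$ be the polar part and the constant term of
$f_i$. The lowest term of $(\theta-f_i)^\varphi$ is $\theta-c_i$ if
$\varphi=\varphi_i$, and a nonzero multiple of
$t^{v(\varphi-\varphi_i)}$ otherwise. By \eqref{eq:mult}, the exponents
of $\op W$ are the $l$ pairs $(\varphi_i,\rho_i)$, where
$$
 \rho_i=c_i-\sum_{j>i,\ \varphi_j\ne\varphi_i}v(\varphi_i-\varphi_j).
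$$
They are exponents of $\op M-\xi$, so $v(f_i)\ge-C_0$. This bounds the
poles of the coefficients of $\op W$ and gives $|\rho_i-c_i|\le rC_0$.

Write $\op W=\partial^l+w_1(x)\partial^{l-1}+\cdots$. Comparison of the
coefficients of $\theta^{l-1}$ gives
$$
 \sum_ic_i=-\operatorname{Res}_aw_1(x)\,dx\pm\frac{l(l-1)}2,
$$
with the plus sign at finite points. Since $-w_1$ is the logarithmic
derivative of the Wronskian, the residues of $w_1$ outside $\Sigma$ have
sum $-\omega(\op W)$. The residue theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $f\ne0$ be a polynomial of degree at most $\tau$, let $b,\xi\in\C$,
and put $\op R=f(\op M)(x-b)$. Let $\op W$ be the monic greatest common
right divisor of $\op R$ and $\op M-\xi$.
\begin{enumerate}[label=(\roman*)]
\item One has $\omega(\op W)\le(r-1)(r^2\tau+r^2+r)$.
\item Let $S\in\C((1/x))$ satisfy $\op MS=\xi S$. If $\op RS\ne0$, its
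order at infinity is at most $r^3\tau+C'$, where $C'$ depends only on
$\op M$, $\xi$ and $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=\ord\op W$. If $l=r$, then $\omega(\op W)=0$ and $\op RS=0$.
Assume $l<r$, and put $N=r(\tau+1)$ and $D=rN+r$.
The identity $a_r^{i+1}\partial^{i+1}=(a_r\partial-ia_r')a_r^i\partial^i$
gives, by induction,
$$
 a_r^i\partial^i\equiv\sum_{j<r}p_{ij}(x)\partial^j
 \pmod{\mathcal D(\op M-\xi)},\quad \deg p_{ij}\le(r-1)i+j,
$$
with polynomials $p_{ij}$. For $0\le i<r-l$, the operator
$\partial^i\op R$ has order at most $N$, and its coefficient of
$\partial^j$ has degree at most $j+1$. Hence the remainder $\op R_i$ of
$a_r^N\partial^i\op R$ on right division by $\op M-\xi$ has polynomial
coefficients of degree at most $D$.

The module $\mathcal D\op W/\mathcal D(\op M-\xi)$ has dimension $r-l$
over $\C(x)$ and is generated by $\op R$. Thus the $\op R_i$ form a
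basis, as do the $\partial^j\op W$, $0\le j<r-l$. All these operators
have order below $r$, so
$$
 \op R_i=\sum_ju_{ij}(x)\partial^j\op W,\quad \Delta=\det(u_{ij})\ne0.
$$
Since $\op W$ is monic, $\Delta$ is also the determinant of the
coefficients of $\partial^l,\ldots,\partial^{r-1}$ in the $\op R_i$.
It is therefore a polynomial of degree at most $(r-l)D$. Cramer's rule
gives polynomials $\Delta_i$ with
\begin{equation}\label{eq:cramer}
 \Delta\op W=\sum_i\Delta_i\op R_i,\quad\deg\Delta_i\le(r-1)D.
\end{equation}

For (i), assume $l\ge1$. At a point outside $\Sigma$, take a fundamental
system $y_1,\ldots,y_r$ of $\op M-\xi$ whose first $l$ members span
$\ker\op W$. Then
$$
 \det(\op R_iy_j)_{j>l}=\Delta\Wr(\op Wy_{l+1},\ldots,\op Wy_r)
 =\Delta\,\frac{\Wr(y_1,\ldots,y_r)}{\Wr(y_1,\ldots,y_l)}.
$$
The left side is holomorphic, and $\Wr(y_1,\ldots,y_r)$ does not vanish.
Hence $\omega(\op W)\le\deg\Delta\le(r-1)D$.

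For (ii), the exponents of $\op W$ belong to the finite set of exponents
of the fixed operator $\op M-\xi$. Lemma~\ref{lem:fuchs} therefore
bounds $\omega(\op W)$ and the poles of the coefficients at $\Sigma$.
Elsewhere, the coefficients of $\op W$ are holomorphic functions divided
by the Wronskian. So there is a polynomial $p\ne0$ such that $p\op W$ has
polynomial coefficients of bounded degree, and $p\op WS$ lies in a fixed
finite-dimensional subspace of $\C((1/x))$. The nonzero elements of such
a space have finitely many orders. Since $\op RS\ne0$ implies
$\op WS\ne0$, the order of $\op WS$, and with it the order of
$\Delta\op WS$, is bounded above. By \eqref{eq:cramer},
$$
 \Delta\op WS=a_r^N\sum_i\Delta_i\,\partial^i(\op RS).
$$
Thus the order of $\op RS$ is at most $rN+(r-1)D+O(1)=r^3\tau+O(1)$.
\end{proof}

\section{Rows and columns of the recurrence}

\subsection{Expansions on a branch}

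A branch of $\op M$ is a pair $(a,\varphi)$, $a\in\Sigma$, such that the
lowest term of $\op M^\varphi$ is $\mu(\theta)$ for a nonconstant
polynomial $\mu$. Choose $p$ such that $\op M^\varphi$ has coefficients
in $\C((t^{1/p}))$. For an indeterminate $\eta$, there is a unique series
$$
 Y(\eta)=t^\eta\Bigl(1+\sum_{v>0}c_v(\eta)t^v\Bigr),\quad
 \op M^\varphi Y(\eta)=\mu(\eta)Y(\eta),
$$
with $v\in p^{-1}\Z$ and $c_v\in\C(\eta)$. The recursion for $c_v$
divides only by the polynomials $\mu(\eta+v')-\mu(\eta)$, $0<v'\le v$.
Successive subtraction of lowest terms gives
\begin{equation}\label{eq:branch}
 xY(\eta)=\sum_{u\ge-1}\beta_u(\eta)Y(\eta+u),\quad
 u\in p^{-1}\Z,\quad\beta_u\in\C(\eta).
\end{equation}

\begin{lemma}\label{lem:relation}
If the sum \eqref{eq:branch} is finite on one branch of $\op L$ or
$\op L^*$, then \eqref{eq:rec} has fixed length.
\end{lemma}

\begin{proof}
For a polynomial $\Omega(z,w)=\sum\Omega_{ij}z^iw^j$, put
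$\Omega[\op M]=\sum\Omega_{ij}\op M^ix\op M^j$. On any branch,
$$
 \Omega[\op M]^\varphi\,Y(\eta)
 =\sum_u\Omega\bigl(\mu(\eta+u),\mu(\eta)\bigr)\beta_u(\eta)Y(\eta+u).
$$
A nonzero operator independent of $\eta$ cannot annihilate $Y(\eta)$,
as its lowest term shows. Hence $\Omega[\op M]=0$ exactly when $\Omega$
vanishes on each curve $(\mu(\eta+u),\mu(\eta))$ with $\beta_u\ne0$.
If $\Omega\ne0$, then $\Omega(z,\mu(\eta))$ has finitely many roots in
$\C(\eta)$, whereas the $\mu(\eta+u)$ are distinct. Thus
\eqref{eq:branch} is finite exactly when $\Omega[\op M]=0$ for some
$\Omega\ne0$. This condition does not involve the branch, and it is
preserved by taking adjoints.

The sum is therefore finite on the branch $(\infty,0)$ of $\op L$, where
$\mu(z)=\lambda(-z)$. The corresponding curves
$\{(\lambda(z-u),\lambda(z)):z\in\C\}$ are closed algebraic curves.
Choose $\Omega$ with their union as its zero set. Then $\Omega[\op L]=0$,
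so $\Omega(\op L,\lambda(n))\,xP_n=0$ for $n\ge n_0$.

Suppose that $0\le j<n$ and $\Omega(\lambda(j),\lambda(n))=0$. Then
$\lambda(n)=\lambda(z)$ and $\lambda(j)=\lambda(z-u)$, with $z=O(n)$ and
$u$ bounded. Hence $\lambda(n)-\lambda(j)=O(n^{d-1})$. For large $n$, one
also has $|\lambda(n)-\lambda(j)|\ge c(n-j)n^{d-1}$, with $c>0$ fixed.
So $n-j\le w$ for a constant integer $w$.

For large $n$, the operator $\Omega(\op L,\lambda(n))$ is thus invertible
on polynomials of degree below $n-w$, and it is diagonal on the $P_j$
with $j\ge n-w$. It follows that $\ell(n)\ge n-w$.
\end{proof}

The next lemma is the main step. On a branch with a large exponent,
the infinite expansion \eqref{eq:branch} produces eigenvalues on a
prescribed side of $\lambda(n)$.

\begin{lemma}\label{lem:key}
Suppose that \eqref{eq:rec} does not have fixed length, and let
$\varepsilon\in\{1,-1\}$. For each $n$ in an infinite set of positive
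integers, let $b_n\in\C$, and let $f_n$ be a polynomial with
$f_n(\lambda(n))\ne0$ whose roots all have the form
$$
 \lambda(j),\quad j\in\Z_{\ge0},\quad\varepsilon(j-n)\le1.
$$
Let $\op W_n$ be the monic greatest common right divisor of
$f_n(\op M)(x-b_n)$ and $\op M-\lambda(n)$. Then
$\varepsilon\operatorname{Re}\rho$ is bounded above, uniformly in $n$,
for the exponents $(\varphi,\rho)$ of $\op W_n$ at the points of
$\Sigma$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are exponents
$(\varphi,\rho)=(\varphi_n,\rho_n)$ at one point $a$ with
$\varepsilon\operatorname{Re}\rho\to+\infty$. Take a solution $y$ of
$\op W_n^\varphi y=0$ of order $\rho$ with $y_0=1$. It satisfies
\begin{equation}\label{eq:two}
 \op M^\varphi y=\lambda(n)y,\quad f_n(\op M^\varphi)(x-b_n)y=0.
\end{equation}

Let $t^\delta\mu(\theta)$ be the lowest term of $\op M^\varphi$.
Since $\lambda(n)\ne0$ for large $n$, one has $\delta\le0$.
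Suppose that $\mu$ is constant. The first equation then forces
$\delta=0$ and $\mu=\lambda(n)$. The lowest term of $f_n(\op M^\varphi)$
is the nonzero constant $f_n(\lambda(n))$, and \eqref{eq:order}
contradicts the second equation. Hence $\mu$ is nonconstant, and
$\varphi$ occurs in one of the $r$ exponents of $\op M$ at $a$.
Pass to a subsequence on which $\varphi$ is fixed. If $\delta<0$, then
$\mu(\rho)=0$, which fails for large $n$. So $(a,\varphi)$ is a branch,
and $\mu(\rho)=\lambda(n)$.

By Lemma~\ref{lem:relation}, $\beta_u\ne0$ for infinitely many $u>0$.
Fix one of them, and put
$$
 F(z,\eta)=\prod_{-1\le u'<u}\bigl(z-\mu(\eta+u')\bigr),\quad
 u'\in p^{-1}\Z.
$$
By \eqref{eq:branch}, the lowest term of $F(\op M^\varphi,\eta)\,xY(\eta)$
is $\kappa(\eta)t^{\eta+u}$, where
$\kappa=\beta_uF(\mu(\eta+u),\eta)$ is a nonzero rational function.
The terms up to this one involve only the $c_v$ with $v\le u+1$.

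For large $n$, one has $\mu(\rho+v)\ne\mu(\rho)$ for all real
$0<v\le u+1$. The truncation $Y_*$ of $Y(\eta)$ to $v\le u+1$ can
therefore be evaluated at $\eta=\rho$. The series
$(\op M^\varphi-\mu(\rho))(y-Y_*)$ has only terms with $v>u+1$, and by
\eqref{eq:order} the same holds for $y-Y_*$. Consequently
$$
 \widetilde y=F(\op M^\varphi,\rho)\,xy
$$
has order exactly $\rho+u$ for large $n$. The factor with $u'=0$
annihilates $y$, so $x$ may be replaced by $x-b_n$ in this formula.
Then \eqref{eq:two} gives $f_n(\op M^\varphi)\widetilde y=0$, and
\eqref{eq:order} gives $f_n(\mu(\rho+u))=0$. Thus
$$
 \mu(\rho+u)=\lambda(j),\quad j\in\Z_{\ge0},\quad\varepsilon(j-n)\le1.
$$

Since $\lambda(j)/\lambda(n)=\mu(\rho+u)/\mu(\rho)\to1$, one has
$j/n\to1$, and
$$
 \frac{d(j-n)}n\sim\frac{\lambda(j)}{\lambda(n)}-1
 =\frac{\mu(\rho+u)}{\mu(\rho)}-1\sim\frac{u\deg\mu}\rho.
$$
Hence $(j-n)\operatorname{Re}\rho>0$ for large $n$, which forces
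$j=n+\varepsilon$. Applying this to two different values $u_1,u_2$ gives
$\mu(\rho+u_1)=\mu(\rho+u_2)$ for infinitely many $\rho$. This is
impossible for a nonconstant polynomial.
\end{proof}

\subsection{The density bounds}

Let $(\mathbf a_j)_{j\ge0}$ be the dual sequence of $(P_n)_{n\ge0}$, so
that $b_{n,j}=\duality{\mathbf a_j}{xP_n}$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
\emph{Rows.} For $n\ge n_0$, let $f_n(z)$ be the product of the factors
$z-\lambda(j)$ over all $j\ne n$ with $j<n_0$ or $j\in\Row(n)$.
Then $f_n(\lambda(n))\ne0$. Cayley--Hamilton on polynomials of degree
below $n_0$ gives
$$
 f_n(\op L)(x-b_{n,n})P_n=0.
$$
Every index in the product is at most $n+1$, so Lemma~\ref{lem:key}
applies with $\op M=\op L$ and $\varepsilon=1$. The real parts of the
exponents of $\op W_n$ are bounded above. Since $\op W_nP_n=0$, one
exponent at infinity is $(0,-n)$. Lemmas~\ref{lem:fuchs}
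and~\ref{lem:cramer}(i) now give
$$
 n-O(1)\le\omega(\op W_n)\le(r-1)r^2\,\#\Row(n)+O(1).
$$
This proves (i), because $(r-1)r^2<r^3$.

\emph{Columns.} Put
$S_j=\sum_{i\ge0}\duality{\mathbf a_j}{x^i}x^{-i-1}$. This series has
order $j+1$ at infinity, and $\duality{\mathbf a_j}{p}=[x^{-1}]S_jp$ for
every polynomial $p$. A series in $x^{-1}\C[[x^{-1}]]$ is determined by
these pairings. The operator $\op L^*$ preserves this space and is the
transpose of $\op L$. Hence
\begin{equation}\label{eq:dual}
 \op L^*S_j=\lambda(j)S_j\quad(j\ge n_0),\qquad
 xS_j=\sum_{n\ge j-1}b_{n,j}S_n\quad(j\ge1).
\end{equation}

Suppose that $\Col(j)$ is finite for infinitely many $j>n_0$.
For these $j$, let $f_j(z)$ be the product of the factors $z-\lambda(n)$,
$n\in\Col(j)\setminus\{j\}$. Then $f_j(\lambda(j))\ne0$ and
$f_j(\op L^*)(x-b_{j,j})S_j=0$. Every index in the product is at least
$j-1$, so Lemma~\ref{lem:key} applies with $\op M=\op L^*$ and
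$\varepsilon=-1$. The real parts of the exponents of $\op W_j$ are
bounded below. Since $\op W_jS_j=0$, one exponent is $(0,j+1)$.
As $\omega(\op W_j)\ge0$, this contradicts Lemma~\ref{lem:fuchs} for
large $j$.

Thus, for every large $j$, the set $\Col(j)=\{n_1<n_2<\cdots\}$ is
infinite. By \eqref{eq:dual}, the series
$$
 \prod_{i=1}^\tau\bigl(\op L^*-\lambda(n_i)\bigr)\,xS_j
$$
has order exactly $n_{\tau+1}+1$. Lemma~\ref{lem:cramer}(ii) gives
$n_{\tau+1}\le r^3\tau+C'$, with $C'$ independent of $\tau$.
This proves (ii).
\end{proof}

\section{Classification of the families}

Fix $q$ and $h$ as in a datum of order $m\ge3$, and put $g(z)=zh(z)$.
From now on, $t$ is the variable in \eqref{eq:gen}, so that
$\op Z=t^{-1}g(\theta)$. For a nonzero polynomial $p$, write
$p^{[N]}(z)=p(z)p(z-1)\cdots p(z-N+1)$. Then
\begin{equation}\label{eq:powers}
 \bigl(t^{-1}p(\theta)\bigr)^N=t^{-N}p^{[N]}(\theta),\quad
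 \cL_p=\bigcup_N\ker p^{[N]}(\theta).
\end{equation}

\subsection{Difference operators with prescribed kernel}

Let $\cR=\C[\theta][t,t^{-1}]$ and $\hR=\C(\theta)[t,t^{-1}]$, with
$\theta t=t(\theta+1)$. The ring $\cR$ acts on $e^Q\cL$. Both rings act
on sequences at large indices by $(\theta v)_n=nv_n$ and
$(tv)_n=v_{n-1}$, so $\hR$ is the ring of difference operators.
Each nonzero left ideal of $\hR$ has a generator
\begin{equation}\label{eq:A}
 \op A=\sum_{j=0}^su_j(\theta)t^j,\quad u_j\in\C[z],\quad u_0u_s\ne0,
\end{equation}
unique up to a left factor in $\C(\theta)$. Its width $s$ is the
dimension of $\hR/\hR\op A$ over $\C(\theta)$. Put
$\Theta=\theta-q(t)=e^Q\theta e^{-Q}$.

Since $\theta(e^Qf)=e^Q(\theta+q)f$, the operator $\theta$ increases by
$k$ the largest real part of a power of $t$ in $f$. Hence every nonzero
polynomial in $\theta$ is injective on $e^Q\cL$. In particular, the
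kernel of \eqref{eq:A} in $e^Q\cL$ depends only on the ideal.

\begin{lemma}\label{lem:kernel}
Let $\cC\subset\cL$ be finite-dimensional and stable under monodromy.
There is an operator $\op A_\cC$ of the form \eqref{eq:A}, of width
$k\dim\cC$, whose kernel in $e^Q\cL$ is $e^Q\cC$. An element of $\cR$
annihilates $e^Q\cC$ exactly when it belongs to $\hR\op A_\cC$.
Every left ideal of $\hR$ containing a nonzero polynomial in $\Theta$
is $\hR\op A_\cC$ for such a space $\cC$.
\end{lemma}

\begin{proof}
Let $I$ be a left ideal of $\cR$ containing $f(\Theta)\ne0$. Then $\cR/I$
is finitely generated over $\C[t,t^{-1}]$. Its torsion part is a
finite-dimensional $\cR$-module, and taking traces in
$t^{-1}\theta t=\theta+1$ shows that it is zero. Hence
$I=\cR\cap\C(t)[\theta]\op W$, where $\op W$ is the monic generator of
$\C(t)[\theta]I$. As $\op W$ is a right factor of $f(\Theta)$ with
rational coefficients, its kernel is $e^Q\cC$ for a monodromy-stable
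space $\cC\subset\ker f(\theta)$. Thus $I$ is the annihilator $I_\cC$ of
$e^Q\cC$, its common kernel is $e^Q\cC$, and $\cR/I$ has rank $\dim\cC$
over $\C[t,t^{-1}]$.

Every finite-dimensional monodromy-stable $\cC$ occurs in this way.
Indeed, the coefficients of the monic operator in $\theta$ with kernel
$\cC$ are quotients of determinants of Wronskian type. Monodromy
multiplies all these determinants by the same constant, so they lie in
$t^\rho\C[t,t^{-1}]$ for one $\rho$. The operator therefore has rational
coefficients, and so does its conjugate by $e^Q$.

Let $\op A_\cC$ generate $\hR I_\cC$. Every element of $\hR I_\cC$ has
the form $c(\theta)^{-1}\op D$ with $\op D\in I_\cC$. The injectivity of
$c(\theta)$ gives $\cR\cap\hR\op A_\cC=I_\cC$, and shows that $\op A_\cC$
and $I_\cC$ have the same kernel in $e^Q\cL$. Each left ideal of $\hR$
is generated by its intersection with $\cR$, which proves the last
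assertion.

Finally, $\cR/I_\cC$ is a quotient of $\cR/\cR f(\Theta)$. Its
composition factors are therefore among the simple modules
$\cR/\cR(\Theta-\rho)\simeq e^Qt^\rho\C[t,t^{-1}]$. Each has rank one
over $\C[t,t^{-1}]$, so there are $\dim\cC$ of them. Each has rank $k$
over $\C[\theta]$, since $\Theta-\rho$ has width $k$. Hence $\op A_\cC$
has width $k\dim\cC$.
\end{proof}

\begin{lemma}\label{lem:det}
For all large $n$, the determinant \eqref{eq:det} is a nonzero multiple
of $(\op A_\cC\psi)_n$.
\end{lemma}

\begin{proof}
The function $e^Q$ decays exponentially on the boundary rays of $V_p$.
Integration by parts therefore gives $\op A_\cC\gamma_i=0$.

To prove independence, suppose that $f_1,\ldots,f_k\in\cC$ and
$\sum_p\int_{\partial V_p}e^Qf_pt^{-n-1}dt=0$ for all $n\ge N$.
The Cauchy integral
$$
 H(z)=\sum_{p=1}^k\int_{\partial V_p}\frac{e^{Q(t)}f_p(t)t^{-N}}{t-z}\,dt
$$
has zero Taylor series at the origin. It thus vanishes on the complement
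of the sectors, which is connected. By the jump formula,
$H=\pm2\pi i\,e^Qf_pz^{-N}$ inside $V_p$. Along the bisector of $V_p$,
the function $H$ is bounded at infinity and $e^Q$ grows exponentially.
Hence $f_p$ decays faster than every power on this ray. Since $f_p$ is
an exponential polynomial in $\log t$, it is zero.

For large $n$, the extreme coefficients of $\op A_\cC$ do not vanish,
so $\gamma_1,\ldots,\gamma_s$ is a fundamental system of this recurrence.
In particular, $\det(\gamma_i(n-j))_{1\le i,j\le s}\ne0$. The cofactors
of the first row of \eqref{eq:det} then form a nonzero multiple of
$(u_0(n),\ldots,u_s(n))$.
\end{proof}

\subsection{Admissible factors}

Put
$$
 \op G=x^{-1}g(\op E),\quad\op K=\op E+q(\op G),\quad
 \op J=t^{-1}g(\Theta)=e^Q\op Ze^{-Q},
$$
and let $\beta$ be the largest integer $j\ge0$ with $g(-j)=0$.
Set $\psi_n=0$ for $n<0$. Since $\op G\Phi_h=\Phi_h$, the generating
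function gives, at all integer indices,
\begin{equation}\label{eq:partners}
 \op G\psi=t\psi,\quad\op E\psi=\Theta\psi,\quad
 \op K\psi=\theta\psi,\quad x\psi=\op J\psi.
\end{equation}
Thus each $\op D$ in the algebra $\mathcal A$ generated by $x$, $\op E$
and $\op G$ has a partner $\op D^\flat\in\cR$ with
$\op D\psi=\op D^\flat\psi$, and products are reversed.

The following observation will be used twice. If $\op D\in\mathcal D$
and $\op B\in\hR$ are both nonzero, then $\op D(\op B\psi)_n$ cannot
vanish for all large $n$. Indeed, the polynomials $(\op B\psi)_n$ have
unbounded degrees, while $\op D$ has finite-dimensional kernel.

\begin{theorem}[Castillo {\cite[Theorem~1.4]{c}}]\label{thm:castillo}
Let $\op A$ have the form \eqref{eq:A}, and put
$\op F=\sum_j\op G^ju_j(\op K)$, so that $\op F\psi=\op A\psi$.
The monic normalization of $\op A\psi$ is a solution if and only if:
\begin{enumerate}[label=(\roman*)]
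\item $x^\beta c(\op K)=\op S\op F$ for a nonconstant polynomial $c$ and
some $\op S\in\C[x][\partial]$.
\item $\op A\op J\in\hR\op A$.
\end{enumerate}
The recurrence order is then $m$. An exactly solvable eigenoperator with
eigenvalue $\lambda$ equals $\op F\lambda(\op K)\op F^{-1}$ and has order
$m\deg\lambda$. After a translation, every solution of recurrence order
$m$ arises from some $q$, $h$ and $\op A$.
\end{theorem}

This differs from the statement in \cite{c} only in normalization.
There the source is $e^{Q(\op G)}x^n$, which equals
$\Gamma_h(n)\psi_n(x)$ for large $n$; conjugation by $\Gamma_h(n)$
preserves $\hR$. The factor $\op F$ is written there with
$\op E=\op K-q(\op G)$ in place of $\op K$, which gives the same set of
operators. Rescaling $q$ and the coefficients of $\op F$ makes $g$ monic.

\begin{proposition}\label{prop:admissible}
Condition \textup{(i)} holds exactly when $h^{[N]}(\Theta)\in\hR\op A$ for
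some $N$. Both conditions hold exactly when $\hR\op A=\hR\op A_\cC$ for
a datum $(q,h,\cC)$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Assume (i) and put $\op R=x^{-\beta}\op S$. One has
$$
 x^{-\beta}\partial^j=x^{-\beta-j}\prod_{i=0}^{j-1}(\op E-i),\quad
 \op G^{\beta+j}=x^{-\beta-j}h^{[\beta+j]}(\op E)\prod_{i=0}^{\beta+j-1}(\op E-i).
$$
If $\beta>0$, then $h(-\beta)=0$. So, for $N\ge2\beta+j$, the polynomial
$h^{[N]}/h^{[\beta+j]}$ vanishes at $j,\ldots,\beta+j-1$. In all cases,
$x^{-\beta}\partial^jh^{[N]}(\op E)\in\op G^{\beta+j}\C[\op E]$.
Hence $\op D=\op Rh^{[N]}(\op E)$ belongs to $\mathcal A$ for large $N$.
Since $\op R\op A\psi=c(\theta)\psi$,
$$
 \op R\bigl(h^{[N]}(\Theta)\psi\bigr)=\op D^\flat\psi
 =\op R\bigl(\op D^\flat c(\theta)^{-1}\op A\psi\bigr).
$$
The observation gives $h^{[N]}(\Theta)=\op D^\flat c(\theta)^{-1}\op A$.

\emph{Sufficiency.} Let $h^{[N]}(\Theta)=\op B_1\op A$ with
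$\op B_1\in\hR$. Since $\op J^N=t^{-N}g^{[N]}(\Theta)$ and $h$ divides $g$,
one also has $\op J^N=\op B_2\op A$.

The algebra of partners contains $t$, $\theta$ and $\op J$. It contains
$t^{-1}g(\theta)$, because $\op J-t^{-1}g(\theta)\in\C[\theta][t]$, and
hence all $t^{-j}g^{[j]}(\theta)$. Clearing denominators on the right
gives a nonconstant polynomial $c$ and $\op D_1,\op D_2\in\mathcal A$ with
$\op B_ic(\theta)=\op D_i^\flat$. Put $\op R=\op D_2x^{-N}$; its
coefficients are Laurent polynomials. Then
$$
 \op R\op F(\op B_2\psi)=\op Rx^N\psi=\op D_2\psi=c(\op K)(\op B_2\psi),
$$
so $\op R\op F=c(\op K)$ by the observation. Consequently
$\op Rh^{[N]}(\op E)\psi=\op B_1c(\theta)\psi=\op D_1\psi$, and
$\op Rh^{[N]}(\op E)=\op D_1$.

Consider $\cL_g$ in the variable $x$. It is stable under $\op E$, under
$\op G$ by \eqref{eq:powers}, and under $x$ because
$\nu_g(\rho+1)\ge\nu_g(\rho)$. The Laurent polynomials in it form
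$x^{-\beta}\C[x]$. Let $i\ge0$ be an integer, and let $e\ge0$ be its
multiplicity as a root of $h^{[N]}$. Then $e\le\nu_h(i)<\nu_g(i)$, so
$y=x^i(\log x)^e$ belongs to $\cL_g$. Moreover, $h^{[N]}(\op E)y$ is a
nonzero multiple of $x^i$. Hence the Laurent polynomial $\op Rx^i$ is a
multiple of $\op D_1y\in\cL_g$. The operator $\op S=x^\beta\op R$ thus maps
polynomials to polynomials. Evaluation on $1,x,x^2,\ldots$ shows that its
coefficients are polynomials, which proves (i).

By Lemma~\ref{lem:kernel} and \eqref{eq:powers}, condition (i) therefore
means that $\hR\op A=\hR\op A_\cC$ with $\cC\subset\cL_h$. By the same
lemma, (ii) then means $\op Ae^Q\op Z\cC=0$, that is,
$\op Z\cC\subset\cC$.
\end{proof}

\subsection{Reduced data}

Let $h_+$ be obtained from $h$ by replacing one root $\rho$ by $\rho+1$.
This lowers $\nu_h(\rho)$ by one and changes no other value of $\nu_h$.
Since $\Phi_{h_+}=(\op E-\rho)\Phi_h$, the source and the operator
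$\op Z_+$ attached to $h_+$ satisfy
\begin{equation}\label{eq:shift}
 \psi^+=(\Theta-\rho)\psi,\quad
 \op Z_+(\theta-\rho)=(\theta-\rho)\op Z.
\end{equation}

\begin{lemma}\label{lem:reduced}
Each family $P[q,h,\cC]$ comes from exactly one reduced datum.
\end{lemma}

\begin{proof}
Suppose that $h(\rho)=0$ and $t^\rho\in\cC$. Put
$\cC_+=(\theta-\rho)\cC$. By \eqref{eq:shift}, $(q,h_+,\cC_+)$ is a datum,
and $\dim\cC_+=\dim\cC-1$. The operator $\op A_{\cC_+}(\Theta-\rho)$
annihilates $e^Q\cC$ and has width $k\dim\cC$, so it may be taken as
$\op A_\cC$. The two data give the same family, and induction produces a
reduced datum.

For uniqueness, first recover $q$ from the family. Write $\op A_\cC$ as in
\eqref{eq:A}. Then $h^{[N]}(\Theta)=\op B\op A_\cC$, where
$\op B\in\C(\theta)[t]$ because lowest powers of $t$ add. Expand an
element of $\C(\theta)[t]$ in descending powers of $\theta$, and take its
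leading coefficient in $\C[t]$. These coefficients multiply, and that of
$h^{[N]}(\Theta)$ is one. Hence the leading coefficient of $\op A_\cC$ is
constant, so $\deg u_j<\deg u_0$ for $j\ge1$.

Write $e^Q=\sum_le_lt^l$, with $e_l=0$ for $l<0$. The coefficient of
$x^{n-l}$ in the monic polynomial of degree $n$ is the rational function
$$
 c_l(n)=g^{[l]}(n)\sum_{j=0}^se_{l-j}\frac{u_j(n)}{u_0(n)}.
$$
The sum tends to $e_l$ as $n\to\infty$. The family therefore determines
$\deg g=\max_{l\ge1}(\deg c_l)/l$, then every $e_l$, and so $q$.
For the infinitely many $l$ with $e_l\ne0$, the sum is nonzero and has a
bounded number of zeros and poles. The number of zeros of $c_l$ in a
class modulo $\Z$ is then $l$ times the number of roots of $g$ in that
class, up to a bounded error. Thus the family also determines the roots
of $h$ modulo $\Z$, with multiplicity.

Let $(q,h,\cC)$ and $(q,h',\cC')$ be reduced data of the same family.
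Moving all roots of $h$ by a large negative integer gives a polynomial
$h_0$ from which both $h$ and $h'$ are reached by steps
\eqref{eq:shift}. If $\psi^0$ is its source, the two sources are
$p(\Theta)\psi^0$ and $p'(\Theta)\psi^0$, where
$$
 p(z)=\prod_\rho(z-\rho)^{\nu_{h_0}(\rho)-\nu_h(\rho)},\quad
 p'(z)=\prod_\rho(z-\rho)^{\nu_{h_0}(\rho)-\nu_{h'}(\rho)}.
$$
The $\psi_n^0$ of large index are independent. Hence $\op A_\cC p(\Theta)$
and $\op A_{\cC'}p'(\Theta)$ differ by a left factor in $\C(\theta)$, and
they have the same kernel in $e^Q\cL$:
\begin{equation}\label{eq:same}
 \{f\in\cL:p(\theta)f\in\cC\}=\{f\in\cL:p'(\theta)f\in\cC'\}.
\end{equation}

Suppose that $\nu_h(\rho)>\nu_{h'}(\rho)$, and take the leftmost such
$\rho$ in its class. Then
$$
 \nu_h(\rho)>\nu_{h'}(\rho)\ge\nu_{h'}(\rho-1)\ge\nu_h(\rho-1),
$$
so $h(\rho)=0$. Also $p'$ vanishes at $\rho$ to a higher order than $p$.
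By \eqref{eq:same}, $t^\rho\in p(\theta)\ker p'(\theta)\subset\cC$, and the
first datum is not reduced. By symmetry, $\nu_h=\nu_{h'}$. Thus $h=h'$
and $p=p'$. Since $p(\theta)$ is surjective on $\cL$, \eqref{eq:same}
gives $\cC=\cC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Assertions (i) and (ii) follow from Theorem~\ref{thm:castillo},
Proposition~\ref{prop:admissible} and Lemma~\ref{lem:det}.
Assertion (iii) is Lemma~\ref{lem:reduced}.

For (iv), choose a complete flag $0=\cC_0\subset\cC_1\subset\cdots$ in
$\cC$ that is stable under the two commuting operators, monodromy and
$\op Z$. Each $(q,h,\cC_i)$ is a datum. Since $\op Z$ is nilpotent on
$\cC$, one has $\op Z\cC_i\subset\cC_{i-1}$. With $\op A_i=\op A_{\cC_i}$,
Lemma~\ref{lem:kernel} gives $\op U_i,\op V_i\in\hR$ such that
$$
 \op A_i=\op V_i\op A_{i-1},\quad\op A_{i-1}\op J=\op U_i\op A_i.
$$
The extreme powers in $\op V_i$ are $t^0$ and $t^k$. The recurrence
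operator $\op J_i$ of $\op A_i\psi$ satisfies $\op J_i\op A_i=\op A_i\op J$.
Right cancellation gives $\op J_{i-1}=\op U_i\op V_i$ and
$\op J_i=\op V_i\op U_i$.
\end{proof}

The translation in (ii) is unique when $h\ne1$, since the principal
coefficient of $\op F\lambda(\op K)\op F^{-1}$ is then a multiple of a
positive power of $x$. When $h=1$, one has $\cC=0$ and $\Phi_h(z)=e^z$,
and a translation only changes $q_1$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Condition (iv) implies (i) and (iii). Condition (i) says that every
$\Col(j)$ is finite, so it implies (ii). By Theorem~\ref{thm:dense}, each
of (ii) and (iii) implies (iv). Theorem~\ref{thm:list} gives the
equivalence of (iv) and (v).
\end{proof}

\section{Triangular reversals}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The recurrence.} Take
$$
 q(z)=z,\quad h(z)=(z+\alpha)(z+\alpha+1)^{m-2},\quad
 f=t^{-\alpha}+\alpha t^{-\alpha-1}.
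$$
Then $\op Zf=0$, so $(q,h,\C f)$ is a datum of order $m$. Its operator
$\op K$ is the one in the statement, with $\op G=\op H(\op E+\alpha+1)$.
For $z\in-\alpha+\Z$, the coefficient of $t^z$ in $e^tf$ is
$(z+2\alpha+1)/\Gamma(z+\alpha+2)$. Hence $e^tf$ is annihilated by
$$
 \op A=(\theta+2\alpha)(\theta+\alpha+1)-(\theta+2\alpha+1)t.
$$
This operator has width one, so it may be taken as $\op A_{\C f}$.
Expansion of $\psi_n=\sum_ix^i/((n-i)!\,\Gamma_h(i))$ gives
$\Pi^\alpha=\op A\psi$.

Since $\op Je^tf=0$, one has $\op J=\op B\op A$. Division starting from
the highest power of $t$ shows that the coefficients of $\op B$ have
poles only in $-2\alpha+\Z$, which contains no integer.
By \eqref{eq:partners},
\begin{equation}\label{eq:back}
 x\psi=\op B\Pi^\alpha,\quad x\Pi^\alpha=\op A\op B\,\Pi^\alpha
\end{equation}
at every index. The extreme powers in $\op A\op B$ are $t^{-1}$ and
$t^{m-1}$, which gives the recurrence in every degree.

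\emph{The differential order.} Put $\chi_n=\Gamma(n+\alpha+2)\psi_n$ and
$\tau(n)=n+2\alpha+1$. By \eqref{eq:partners},
$$
 (\op E+\alpha+1)\chi_n=(n+\alpha+1)(\chi_n-\chi_{n-1}),\quad
 \op G\chi_n=(n+\alpha+1)\chi_{n-1},
$$
so $\op H(\chi_n-\chi_{n-1})=\chi_{n-1}$. The polynomial $\Pi_n^\alpha$ is
proportional to $y_n=\chi_n/\tau(n)-\chi_{n-1}/\tau(n-1)$.
For $\lambda(z)=z(z+4\alpha+1)/2$, one has
$\lambda(n)-\lambda(n-1)=\tau(n-1)$. Hence
$$
 \lambda(\op K)y_n=\lambda(n)y_n+\chi_{n-1},\quad
 \op H\tau(\op K)y_n=\chi_{n-1},
$$
and $\op Ly_n=\lambda(n)y_n$. The order of $\op L$ is $2m$.

By Theorem~\ref{thm:castillo}, an eigenoperator of smaller order would
have an affine eigenvalue. Comparison at degree $n-1$ would then make the
coefficient of $x^{n-1}$ in the monic eigenpolynomial a polynomial in
$n$. This coefficient is
$$
 g(n)\,\frac{(n+2\alpha+1)(n+\alpha-1)+\alpha}{(n+2\alpha)(n+\alpha+1)}.
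$$
At $n=-2\alpha$, the numerator of the fraction is $-1$, and
$g(-2\alpha)\ne0$. There is a pole, so the minimum order is $2m$.

\emph{The predecessors.} Let $P$ be the monic normalization of
$\Pi^\alpha$, and suppose that a triangular reversal at $\zeta$ produces
$P$ from $\widetilde P$. Absorbing the normalization in the factors gives
$\op UP=(x-\zeta)\widetilde P$. Comparison of degrees shows that
$\op U=\op T-u(n)$, with $u$ rational. Thus, for large $n$,
\begin{equation}\label{eq:pred}
 P_{n+1}(x)-u(n)P_n(x)=(x-\zeta)\widetilde P_n(x).
\end{equation}

Suppose that $\zeta\ne0$, and put $v_n=n!\,\psi_n(\zeta)$.
By \eqref{eq:pred} at $x=\zeta$ and the first identity in
\eqref{eq:back}, either $v_n=0$ for all large $n$, or $v_{n-1}/v_n$
agrees with a nonzero rational function $w(n)$ for all large $n$.
The recurrence $g(\Theta)\psi=xt\psi$ contains $\psi_{n-m}$ with
coefficient $(-1)^m$. In the first case, running it backwards gives
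$\psi_0=0$, which is false. In the second case, write it as
$$
 (g(\op N)v)_n=\zeta nv_{n-1},\quad(\op Nv)_n=n(v_n-v_{n-1}).
$$
One has $\op N^iv=w_i(n)v$, where $w_0=1$ and
$w_{i+1}(n)=n\bigl(w_i(n)-w(n)w_i(n-1)\bigr)$.
Let $\delta$ be the degree of $w$ at infinity. After division by $v_n$,
the right side of the recurrence has degree $1+\delta$.
If $w(\infty)=1$, every $w_i$ is bounded at infinity, whereas
$1+\delta=1$. Otherwise, $w_i$ has degree $i(1+\max(\delta,0))$, and the
left side has degree $m(1+\max(\delta,0))>1+\delta$. Both cases are
impossible.

Hence $\zeta=0$. Since $\Pi_n^\alpha(0)>0$, equation \eqref{eq:pred}
determines $u(n)$ and $\widetilde P_n$. Comparison of coefficients gives
$$
 (n+1)(n+2\alpha+2)\Pi^\alpha_{n+1}-(n+2\alpha+3)\Pi^\alpha_n
 =(n+2\alpha+1)\,x\,\Pi_n^{\alpha+1}.
$$
Indeed, with $\tau=\tau(n)$, the coefficient of $x^i$ on each side is
$$
 \frac{i\tau\bigl((\tau+2)(i+\alpha)+\alpha+1\bigr)}{(n+1-i)!\,\Gamma_h(i)}.
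$$
So $\widetilde P$ is the monic normalization of $\Pi^{\alpha+1}$.
The parameter $\alpha+1$ satisfies the same hypotheses as $\alpha$.
A chain of $N$ triangular reversals ending at $\Pi^\alpha$ must therefore
start at $\Pi^{\alpha+N}$, whose minimum differential order is again
$2m$.
\end{proof}

\section{Further consequences}

\subsection{Multiple orthogonality along a path}

Let $(\mathbf u_i)_{i\in I}$ be a finite or countable family of linear
functionals on $\C[x]$. A path is a sequence $i_0,i_1,\ldots$ in which
every element of $I$ occurs infinitely often. Put
$\mathbf v_j=x^{e_j}\mathbf u_{i_j}$, where $e_j=\#\{l<j:i_l=i_j\}$.
A monic basis is multiply orthogonal along the path if
$$
 \duality{\mathbf v_j}{P_n}=0\quad(j<n),\qquad
 \duality{\mathbf v_n}{P_n}\ne0.
$$
These are the polynomials of type~II along an increasing sequence of
normal multi-indices. No relation between the growth rates of the
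components is assumed.

\begin{corollary}
If such a basis consists, in large degrees, of eigenpolynomials of an
exactly solvable operator, then $I$ is finite and the path is eventually
periodic with period $\#I$. The basis is a solution of recurrence order
$\#I+1$.
\end{corollary}

\begin{proof}
Each $\mathbf v_j$ is a combination of $\mathbf a_0,\ldots,\mathbf a_j$
with nonzero last coefficient. Also $x\mathbf v_j=\mathbf v_{j'}$, where
$j'>j$ is the next occurrence of $i_j$. The span of the $\mathbf a_j$ is
therefore stable under $x$, and every $\Col(j)$ is finite.
By Theorem~\ref{thm:dense}, the recurrence has some order $m$.

For large $j$, one has $j<j'\le j+m-1$, so $m\ge2$. The coefficient
$b_{n,n-m+1}$ is eventually a rational function of $n$
\cite[Section~2]{c}, and it is nonzero by the definition of $m$.
Hence $j'=j+m-1$ for all large $j$. Each element of $I$ thus eventually
returns after exactly $m-1$ steps, and $\#I=m-1$.
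\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $N\ge0$ be an integer, and put $p(z)=z^2(z-N)$. The third-order
operator $\op L=\op E^2+x^{-1}p(\op E)$ is exactly solvable, and
$$
 b_{n,j}=(-1)^{n-j+1}\frac{(2j)!}{(2n-1)!}\prod_{l=j+1}^np(l),\quad
 0\le j\le n-2.
$$
In particular, $\ell(n)=N$ for every $n\ge N+2$.
\end{proposition}

\begin{proof}
From $\op Lx^i=i^2x^i+p(i)x^{i-1}$ one obtains
$$
 [x^i]P_n=\prod_{l=i}^{n-1}\frac{p(l+1)}{n^2-l^2},\quad
 \duality{\mathbf a_j}{x^{i+1}}=\prod_{l=j+1}^{i+1}\frac{p(l)}{j^2-l^2},
 \quad j-1\le i\le n.
$$
Hence
$$
 b_{n,j}=\frac{(2j)!}{(2n-1)!}\prod_{l=j+1}^np(l)
 \sum_{i=j-1}^n\frac{(-1)^{i+1-j}}{(i+1-j)!\,(n-i)!}\cdot
 \frac{p(i+1)(n+i-1)!}{(i+j+1)!}.
$$
The last fraction is a monic polynomial in $i$ of degree $n-j+1$.
The sum is a normalized finite difference of the same order, and it
equals $(-1)^{n-j+1}$.
\end{proof}

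For $r\ge3$, the recurrence of $x^2\partial^2+\partial^r$ does not have
fixed length \cite[Theorem~1.1]{abst}. With $P_0=1$ and $P_1=x$, its
entries vanish unless $j\equiv n+1\pmod r$. So $1/r^3$ cannot be replaced
by a number larger than $1/r$ in either part of Theorem~\ref{thm:dense}.

One further question is not settled here. When the length is not fixed,
Theorem~\ref{thm:dense} shows that $\ell(n)$ is bounded on a set of
positive lower density, and that $\ell(n)\le(1-r^{-3})n+2$ for all large
$n$. It does not decide whether $\ell(n)$ must be bounded on all of
$\Z_{\ge0}$.

\begin{thebibliography}{99}
\bibitem{abst} L. M. Anguas, D. Barrios Rolan\'ia, B. Shapiro and
M. Tater, \emph{Finite-term recurrences in a generalized Bochner--Krall
family}, arXiv:2608.21802.
\bibitem{bhy} B. Bakalov, E. Horozov and M. Yakimov, \emph{Bispectral
algebras of commuting ordinary differential operators}, Comm. Math.
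Phys. \textbf{190} (1997), 331--373.
\bibitem{bb} D. Bertrand and F. Beukers, \emph{\'Equations
diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.
\bibitem{c} K. Castillo, \emph{Polynomial eigenfunctions and recurrences
of fixed length}, arXiv:2611.16547.
\bibitem{cs} K. Castillo and B. Shapiro, \emph{The solution of the
Bochner--Krall problem}, arXiv:2611.11742.
\bibitem{dg} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential
equations in the spectral parameter}, Comm. Math. Phys. \textbf{103}
(1986), 177--240.
\bibitem{du} A. J. Dur\'an, \emph{Using $\mathcal D$-operators to
construct orthogonal polynomials satisfying higher order difference or
differential equations}, J. Approx. Theory \textbf{174} (2013), 10--53.
\bibitem{ghh} F. A. Gr\"unbaum, L. Haine and E. Horozov, \emph{Some
functions that generalize the Krall--Laguerre polynomials}, J. Comput.
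Appl. Math. \textbf{106} (1999), 271--297.
\bibitem{vh} M. van Hoeij, \emph{Factorization of differential operators
with rational functions coefficients}, J. Symbolic Comput. \textbf{24}
(1997), 537--561.
\bibitem{ho1} E. Horozov, \emph{Vector orthogonal polynomials with
Bochner's property}, Constr. Approx. \textbf{48} (2018), 201--234.
\bibitem{ho2} E. Horozov, \emph{$d$-orthogonal analogs of classical
orthogonal polynomials}, SIGMA \textbf{14} (2018), 063.
\bibitem{hst} E. Horozov, B. Shapiro and M. Tater, \emph{In search of a
higher Bochner theorem}, arXiv:1807.01558.
\bibitem{ps} M. van der Put and M. F. Singer, \emph{Galois Theory of
Linear Differential Equations}, Springer, Berlin, 2003.
\bibitem{sh} A. B. Shidlovskii, \emph{Transcendental Numbers},
de Gruyter, Berlin, 1989.
\end{thebibliography}
\end{document}
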